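# Selecting columns at the volume-sampling bound in one sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozyrev and Osinsky proved that $k$ columns of an $m\times n$ matrix meeting the volume-sampling bound can be selected deterministically in $O(nkm)$ operations. We give a short, self-contained proof based on one multi-affine polynomial and the Sherman–Morrison formula. It also lowers the cost to $O(nm^2+k^2m)$ and removes a hidden dependence on precision.

## 1. Introduction

Write $X_S$ for the submatrix of $X$ formed by the columns indexed by $S\subseteq[n]=\{1,\dots,n\}$. We count arithmetic operations, square roots and comparisons on real numbers.

**Theorem.** *Let $X\in\mathbb R^{m\times n}$ have rank $m$, and let $m\le k\le n$. A deterministic algorithm finds, in $O(nm^2+k^2m)$ operations, a set $S$ with $|S|=k$ and $\operatorname{rank}X_S=m$ such that*

$$
\|X_S^\dagger X\|_F^2\le m\,\frac{n-m+1}{k-m+1},\qquad
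\|X_S^\dagger X\|_2^2\le 1+\frac{m(n-k)}{k-m+1}. \tag{1}
$$

Since $m\le k\le n$, the cost is $O(nkm)$. The theorem therefore contains the main result of Kozyrev and Osinsky [1, Theorem 1].

**Previous results.** The Frobenius bound in (1) is attained by greedy column removal, due to de Hoog and Mattheij [2] and Avron and Boutsidis [3], in $O(nm^2+nm(n-k))$ operations. Volume sampling attains it in expectation, in expected time $O(nm^2)$ [4]. Li, Jegelka and Sra [5] derandomized volume sampling at a higher polynomial cost. Osinsky [6] solved the case $k=m$ in $O(nm^2)$ operations. Column exchange [7] attains the bound up to an additive error.

To my knowledge, [1] has the only previous proof of an $O(nkm)$ bound for all $k$. That proof has four stages.

1. It stacks the orthonormal factor of $X$ on $\varepsilon I$ and invokes a reduction to column approximation, together with the Deshpande–Rademacher formula for conditional expectations.
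2. It expands the spectrum of the residual as $\varepsilon\to0$.
3. It computes coefficients of characteristic polynomials, with case distinctions for the eigenvalues $0$ and $1$.
4. It updates an eigendecomposition at every step, using fast multipole multiplication by a Cauchy-like matrix.

The last stage hides a factor polylogarithmic in the target precision. With ordinary multiplication the cost is $O(nkm^2)$.

**What is new.** Our proof uses none of these four stages, and assumes only standard linear algebra. The operation count has an absolute constant, and it is $O(nm^2)$ whenever $k\le\sqrt{nm}$. The algorithm differs from that of [1]. We work in exact arithmetic and make no claim about floating-point stability.

**The idea.** A set strictly beats the Frobenius bound for its size exactly when a certain polynomial $H$ is positive at its indicator vector. We start from a positive value of $H$ and sweep through the columns once. We prefer to keep columns until we have $k$, and to drop them afterwards. We depart from this preference only when doing so multiplies $H$ by a definite factor. Since $H$ is bounded, this cannot happen often. The sweep thus leaves between $k$ and $O(k+\sqrt{nm})$ columns, and greedy removal from so small a set is cheap.

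**Credit.** Lemma 1 is the greedy removal of [2, 3], with updates as in [1, Section 4]. The sweep in Lemma 2 is a variant of the method of conditional expectations. Averaging determinants under product weights also appears in experimental design [8, 9]. Lemma 3 is a quantitative version of the fact that real 3-uniform frames are trivial; see [10] and [11, Proposition 3.3]. All three lemmas are proved in full below.

## 2. Good sets and the polynomial $H$

Use Gram–Schmidt to write $X=LQ$, with $L$ invertible and $QQ^T=I_m$. This costs $O(nm^2)$. Let $q_1,\dots,q_n$ be the columns of $Q$, and put

$$
M(w)=\sum_{j=1}^n w_jq_jq_j^T,\qquad \Phi=m(n-m+1).
$$

We identify a set with its indicator vector, so $M(T)=Q_TQ_T^T$ and $M([n])=I$. We write $T-j$ and $T+j$ for removing and adding an element. Call $T$ **good** if $M(T)$ is invertible and

$$
\operatorname{tr}M(T)^{-1}\le \frac{\Phi}{|T|-m+1}.
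$$

*It suffices to find a good set $S$ of size $k$.* Indeed, $X_S$ then has rank $m$, and $X_S^\dagger X=Q_S^TM(S)^{-1}Q$. The squared nonzero singular values of this matrix are the $m$ eigenvalues of $M(S)^{-1}$, which gives the first bound in (1). Each of these eigenvalues is at least $1$, because $M(S)\preceq I$. So the largest is at most $\Phi/(k-m+1)-(m-1)$, which is the second bound.

A polynomial is *multi-affine* if it has degree at most one in each variable. If $F$ is multi-affine and homogeneous of degree $d$, then checking on monomials gives

$$
\sum_{j\in T}F(T-j)=(|T|-d)\,F(T). \tag{2}
$$

Define

$$
D(w)=\det M(w),\qquad E(w)=\sum_j\partial_jD(w),\qquad
H(w)=\Phi D(w)-\sum_j w_j\,E(w|_{w_j=0}).
$$

By the Cauchy–Binet formula, $D$ is multi-affine and homogeneous of degree $m$, with nonnegative coefficients. The same holds for $E$, with degree $m-1$. Hence **$H$ is multi-affine and homogeneous of degree $m$**, and

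$$
H(w)\le\Phi D(w)\le\Phi\qquad\text{for }w\in[0,1]^n. \tag{3}
$$

Applying (2) to $E$ gives

$$
H(T)=\Phi D(T)-(|T|-m+1)\,E(T). \tag{4}
$$

Where $M$ is invertible, $\partial_jD=D\,q_j^TM^{-1}q_j$, and so $E=D\operatorname{tr}M^{-1}$. Therefore $T$ is good if and only if $D(T)>0$ and $H(T)\ge0$. By (3), the condition $H(T)>0$ alone implies that $T$ is good. Finally, $H([n])=0$, and $[n]$ is good.

## 3. Three lemmas

**Lemma 1 (trimming).** *Given a good set $T$ with $|T|\ge k$, one can find a good set of size $k$ in $O(|T|^2m)$ operations.*

*Proof.* Suppose $|T|>k$. By (2),

$$
\sum_{j\in T}H(T-j)\ge0\qquad\text{and}\qquad\sum_{j\in T}D(T-j)>0.
$$

By (3), $H(T-j)\le0$ whenever $D(T-j)=0$. Hence some $T-j$ is good. So we may delete the index $j$ that minimizes $\operatorname{tr}M(T-j)^{-1}$ among those with $M(T-j)$ invertible, and repeat.

To do this, maintain the vectors $z_i=M(T)^{-1}q_i$ for $i\in T$. Computing them initially costs $O(|T|m^2)$. The matrix $M(T-j)$ is invertible exactly when $q_j^Tz_j\ne1$, and then the Sherman–Morrison formula gives

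$$
M(T-j)^{-1}=M(T)^{-1}+\frac{z_jz_j^T}{1-q_j^Tz_j}.
$$

Thus choosing $j$ and updating all the $z_i$ costs $O(|T|m)$ per deletion. ∎

**Lemma 2 (the sweep).** *Suppose we are given a set $U$ with $|U|\ge k$ and a number $s$ such that*

$$
s\ge k,\qquad s^2\ge nm,\qquad H(U)\ge2^{-s}\Phi. \tag{5}
$$

*Then one can find a good set $T$ with $k\le|T|\le36s$ in $O(nm^2)$ operations.*

*Proof.* Let $N=|U|$. If $N\le36s$, return $U$. Otherwise put $\theta=8s/N<1/4$, and start with $w_j=\theta$ on $U$ and $w_j=0$ elsewhere. Visit each $j\in U$ once and apply this rule.

> Let $\tau=1/2$ if fewer than $k$ columns have been kept so far, and $\tau=2$ otherwise. If $H(w|_{w_j=1})\ge\tau H(w)$, *keep* $j$ by setting $w_j=1$. Otherwise *drop* $j$ by setting $w_j=0$.

Let $T$ be the set of kept columns, and let $t=|T|$.

*The set $T$ is good.* Since $H$ is affine in $w_j$, just before visiting $j$ we have

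$$
H(w)=\theta\,H(w|_{w_j=1})+(1-\theta)\,H(w|_{w_j=0}).
$$

So keeping multiplies $H$ by at least $\tau$, and dropping multiplies it by at least $(1-\tau\theta)/(1-\theta)$. As $0<\theta<1/4$, these factors have the following lower bounds.

| | keep | drop |
|---|---|---|
| $\tau=1/2$ | $2^{-1}$ | $1+\theta/2\ge2^{\theta/2}$ |
| $\tau=2$ | $2$ | $1-2\theta\ge2^{-4\theta}$ |

The initial value $\theta^mH(U)$ is positive. Hence $H$ stays positive, and $T$ is good.

*The size of $T$.* Since $m\log_2(1/\theta)\le m/\theta=mN/(8s)\le s$, the initial value of $H$ is at least $2^{-2s}\Phi$. By (3), the product of all the factors is therefore at most $2^{2s}$.

If $t<k$, only the first row of the table is used. Taking logarithms gives

$$
2s\ \ge\ -t+(N-t)\theta/2\ =\ 4s-t(1+\theta/2)\ >\ 4s-2k\ \ge\ 2s,
$$

a contradiction. So $t\ge k$. Exactly $k$ columns are kept with $\tau=1/2$, and the other $t-k$ are kept with $\tau=2$. Hence

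$$
2s\ \ge\ -k+(t-k)-4\theta N\ =\ t-2k-32s,
$$

which gives $t\le36s$.

*The cost.* Every matrix $M(w)$ that occurs is invertible. For the current $w$ this follows from $H(w)>0$ and (3), and the test in the rule only increases a weight.

Put $V=\sum_jw_j^2q_jq_j^T$. We have $E(w|_{w_j=0})=E-w_j\partial_jE$, and differentiating $E=D\operatorname{tr}M^{-1}$ gives

$$
\partial_jE=D\,\big(q_j^TM^{-1}q_j\operatorname{tr}M^{-1}-q_j^TM^{-2}q_j\big).
$$

Substituting into the definition of $H$,

$$
H=D\,\Big[\Phi-\Big(\sum_jw_j-\operatorname{tr}(M^{-1}V)\Big)\operatorname{tr}M^{-1}-\operatorname{tr}(M^{-2}V)\Big].
$$

We maintain $D$, $M^{-1}$, $M^{-2}$, $V$ and $\sum_jw_j$, at an initial cost of $O(nm^2)$. From these, the formula gives $H$ in $O(m^2)$ operations.

Changing one weight changes $M$ and $V$ by terms of rank at most one. We update $D$ by the matrix determinant lemma. By Sherman–Morrison, $M^{-1}$ becomes $M^{-1}+\gamma zz^T$ for a scalar $\gamma$ and a vector $z$, and expanding the square updates $M^{-2}$. Each column thus costs $O(m^2)$. ∎

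The sweep needs a positive starting value, whereas $H([n])=0$. Removing at most three columns provides one.

**Lemma 3 (a positive start).** *If $2\le m\le n-3$, one can find in $O(nm)$ operations a set $U$ with $|U|\ge n-3$ and $H(U)\ge n^{-C}$, where $C$ is an absolute constant.*

*Proof.* Let $P=I_n-Q^TQ$, an orthogonal projection. For $R\subseteq[n]$, let $p(R)$ be the principal minor of $P$ on $R$, with $p(\varnothing)=1$. Put $r=|R|$ and $T=[n]\setminus R$. Then

$$
D(T)=\det(I-Q_RQ_R^T)=\det(I-Q_R^TQ_R)=p(R).
$$

By homogeneity, $\sum_{j\in T}\partial_jD(T)=m\,p(R)$. For $i\in R$ we have $\partial_iD(T)=p(R-i)-p(R)$. Thus $E(T)=(m-r)p(R)+\sum_{i\in R}p(R-i)$, and (4) becomes

$$
f(R):=H([n]\setminus R)=r(n-r+1)\,p(R)-(n-m-r+1)\sum_{i\in R}p(R-i). \tag{6}
$$

Let $\mathcal R$ be the family of sets having at most one element outside $\{1,2\}$. It has $O(n)$ members. Evaluating (6) on them requires only the diagonal and the first two rows of $P$, so it costs $O(nm)$. Take $U$ to be the complement of a maximizer of $f$ on $\mathcal R$, and put $\delta=H(U)\ge f(\varnothing)=0$.

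Write $x\approx y$ if $|x-y|\le n^{O(1)}\delta$, with an absolute constant in the exponent. All quantities below are polynomially bounded in $n$, so these relations may be added and multiplied.

*Step 1: the values of $f$.* For $J\subseteq\{1,2\}$, identity (2) gives

$$
\sum_{j\notin J}f(J+j)=(n-|J|-m)\,f(J).
$$

Every summand is at most $\delta$, so every summand is at least $-n|f(J)|-n\delta$. Induction on $|R|\le3$ shows that $f(R)\approx0$ for all $R\in\mathcal R$.

*Step 2: the entries of $P$.* By (6) and another induction, $p(R)\approx c_{|R|}$ on $\mathcal R$, where

$$
c_0=1,\qquad c_r=\frac{n-m-r+1}{n-r+1}\,c_{r-1}.
$$

Put

$$
a=c_1^2-c_2=\frac{m(n-m)}{n^2(n-1)},\qquad b=\frac{c_3-c_1^3+3c_1a}{2}.
$$

Expanding the minors of orders $1$, $2$ and $3$ in turn gives, for all $i$ and all $j\ge3$,

$$
P_{ii}\approx c_1,\qquad P_{12}^2\approx P_{1j}^2\approx P_{2j}^2\approx a,\qquad P_{12}P_{1j}P_{2j}\approx b.
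$$

Squaring the last relation gives $b^2\approx a^3$.

*Step 3: the equation $P^2=P$.* Its $(1,2)$ entry, multiplied by $P_{12}$, reads

$$
(1-P_{11}-P_{22})\,P_{12}^2=\sum_{j\ge3}P_{12}P_{1j}P_{2j}.
$$

So $(1-2c_1)a\approx(n-2)b$. Square this, and use $b^2\approx a^3$ together with the identity $(1-2c_1)^2=1-4(n-1)a$. The result is

$$
0\approx(n-2)^2a^3-(1-2c_1)^2a^2=a^2(n^2a-1).
$$

Since $2\le m\le n-3$, we have $n^2a\ge2(n-2)/(n-1)\ge3/2$. Hence

$$
n^{-4}\le a^2(n^2a-1)\le n^{O(1)}\delta,
$$

as required. ∎

## 4. Proof of the theorem

By Section 2, we need a good set of size $k$.

If $m=1$, consider the $n$ cyclic intervals $S\subseteq[n]$ of length $k$. The average of $M(S)=\sum_{j\in S}q_j^2$ over them is $k/n$. A running sum finds one with $M(S)\ge k/n$ in $O(n)$ operations, and this set is good.

If $k\ge n-2$, apply Lemma 1 to $[n]$, at cost $O(k^2m)$.

In the remaining case $2\le m\le k\le n-3$, and we proceed as follows.

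1. Find $U$ by Lemma 3. Then $|U|\ge k$.
2. Count upward to the least integer $s$ satisfying (5). Since $\log_2(\Phi/H(U))=O(\log n)$, we have $s=O(k+\sqrt{nm})$.
3. Use Lemma 2 to find a good set $T$ with $k\le|T|\le36s$.
4. Use Lemma 1 to trim $T$ to a good set of size $k$.

The total cost, including the factorization of $X$, is $O(nm^2+s^2m)=O(nm^2+k^2m)$. ∎
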